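\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\soc}{socle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Stretched exponential growth in the Ado--Iwasawa theorem]
{Minimal faithful modules over nilpotent Lie algebras:
stretched exponential growth in the Ado--Iwasawa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu(\g)$ be the least dimension of a faithful module over a Lie
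algebra $\g$. If $\g$ is nilpotent of dimension $n$, over any field, then
$\mu(\g)$ is known to be at most exponential in $n$.

We show that a bound valid over all fields cannot be polynomial, or even
quasi-polynomial. Over every field of odd characteristic $p$ there is a
nilpotent Lie algebra of dimension less than $4p^3$ whose faithful modules
all have dimension at least $2^{(p-1)/2}$. Hence the largest value of $\mu$
on nilpotent Lie algebras of dimension $n$ is at least $2^{n^{1/3}/4}$ for
all large $n$. The proof rests on an explicit identity in the enveloping
algebra of a truncated affine Lie algebra.

In the other direction, Bergman's bound on the top and socle of a minimal
faithful module roughly halves the exponent in the classical estimate for
algebras of given nilpotency class, and lowers the general estimate from
$2^n$ to $1.62^n$.

We end with a family of solvable algebras on which the halved exponent is
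attained, and with some questions. Our lower bounds do not apply in
characteristic~$0$.
\end{abstract}

\maketitle

\section{Background and motivation}\label{S.background}

By the theorems of Ado and Iwasawa \cite{Iwasawa}, every finite-dimensional
Lie algebra $\g$ over a field has a faithful finite-dimensional module. Let
$\mu(\g)$ denote the least dimension of such a module. For a field $k$, let
$\mu_k(n)$ be the maximum of $\mu(\g)$ over nilpotent Lie algebras $\g$ of
dimension $n$ over $k$, and let $\mu(n)$ be the maximum of $\mu_k(n)$ over
all fields. The problem of finding how fast these functions grow, and in
particular whether the growth is polynomial or of exponential type, came to
prominence through Milnor's question on affine structures \cite{Milnor};
see \cite{Bsurvey} and \cite{BEG} for its history.

The general upper bounds descend from a construction of Birkhoff
\cite{Birkhoff}, which works over every field. For $\g$ of dimension $n$ and
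nilpotency class $c$, refinements of it give $\mu(\g)\leq n^c+1$ (Reed
\cite{Reed}), $\mu(\g)\leq\binom{n+c}{c}$ (de Graaf \cite{deGraaf}), and
$\mu(\g)\leq 3\cdot 2^n/\sqrt n$ (Burde \cite{Burde}). Better estimates
under further hypotheses are in \cite{BM} and \cite{Moens}. The lower bounds
that we know of in the literature are linear. Benoist \cite{Benoist} found
an algebra with $\mu(\g)\geq n+2$; for further examples see \cite{Baffine},
and for bounds of another kind, \cite{CR}.

We shall prove that for all large $n$,
\begin{equation}\label{d.intro}
2^{\,n^{1/3}/4}\ \leq\ \mu(n)\ \leq\ 1.62^{\,n}.
\end{equation}
So $\log\mu(n)$ lies between two positive powers of $n$. The first
inequality is the main result. The algebras that give it have
characteristic roughly $n^{1/3}$.

Some words on the method. Gulliksen \cite{TG} and Bergman \cite{GMB} study
faithful modules over an Artinian ring by observing that faithfulness can be
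tested on the socle of the ring. When that socle is small, a module which is
minimal for being faithful has small top and small socle. In
\S\ref{S.upper} we apply this to a factor ring of the enveloping algebra,
and get the second inequality of~\eqref{d.intro}. (Minimal faithful modules
also appear in the algorithms of \cite{BEG}.)

The proof of the first inequality also involves a socle. We
shall have a large space $P$ of elements of the enveloping algebra which,
under commutation with suitable elements of $\g$, is a module with simple
socle. If a generator of that socle acts nontrivially on a $\g$-module $V$,
then all of $P$ embeds in $\End(V)$, and $V$ is large. The difficulty is
that this generator is a long product of elements of $\g$, and faithfulness
seems to say nothing about such products. In \S\ref{S.identity} we overcome
this with an identity expressing a central element of $\g$ in terms of them.
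The main theorem follows in \S\ref{S.lower}.

\section{An upper bound from minimal faithful modules}\label{S.upper}

In this section $\g$ is a nonzero nilpotent Lie algebra of dimension $n$ and
class $c$ over an arbitrary field $k$. We write $U$ for its enveloping
algebra and $I=\g U$ for the augmentation ideal.

Choose an ordered basis of $\g$ adapted to the lower central series. Give a
basis element weight $j$ if it lies in the $j$-th term of that series but
not the next, and add weights in monomials. As in \cite{Birkhoff}, $I^j$ is
spanned by the Poincar\'e--Birkhoff--Witt monomials of weight $\geq j$.
Hence $\g\cap I^{c+1}=0$, and
\begin{equation}\label{d.PBW}
\dim U/I^{j+1}\ \text{ is the number of such monomials of weight }\leq j.
\end{equation}

A module can be measured from both ends, and this is where a factor of $2$
will be gained.

\begin{lemma}\label{L.halves}
Let $M$ be a finite-dimensional $U$-module annihilated by $I^{c+1}$, and let
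$\ell=\lfloor c/2\rfloor$. Then
\[
\dim M\ \leq\ \bigl(\dim M/IM+\dim\soc(M)\bigr)\,\dim U/I^{\ell+1}.
\]
\end{lemma}

\begin{proof}
Let $M'=I^{\ell+1}M$. Then $M/M'$ is a $U/I^{\ell+1}$-module generated by
$\dim M/IM$ elements. Since $c-\ell\leq\ell+1$, the submodule $M'$ is also
annihilated by $I^{\ell+1}$. Its socle lies in that of $M$, so its dual is a
right $U/I^{\ell+1}$-module generated by at most $\dim\soc(M)$ elements. Add
the two resulting estimates.
\end{proof}

We shall use the following result \cite[Theorem~3]{GMB}, which strengthens
\cite[Lemma~2]{TG}. Let $R$ be a left Artinian local ring whose two-sided
socle is central, and $M$ a faithful left $R$-module having no faithful
proper submodule or proper homomorphic image. Then, with dimensions taken
over $R/J(R)$,
\begin{equation}\label{d.GMB}
\dim M/J(R)M\ +\ \dim\soc(M)\ \leq\ \dim\soc(R)\ +\ 1.
\end{equation}

\begin{theorem}\label{T.upper}
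If the center of $\g$ has dimension $r$, and $\ell=\lfloor c/2\rfloor$, then
\begin{equation}\label{d.upper}
\mu(\g)\ \leq\ (r+1)\,\dim U/I^{\ell+1}\ \leq\ (r+1)\binom{n+\ell}{\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Among ideals of $U$ that contain $I^{c+1}$ and have zero intersection with
$\g$, let $K$ be maximal, and let $R=U/K$. This is a finite-dimensional
local $k$-algebra with residue field $k$, containing a copy of $\g$. Its
socle consists of the elements annihilated on both sides by $I$, so it is
central, and each line in it is an ideal. By maximality of $K$, each such
line lies in $\g$, hence in the center of $\g$. Thus $\dim\soc(R)\leq r$.

A faithful $R$-module $M$ of least dimension satisfies~\eqref{d.GMB}, and is
faithful over $\g$. So Lemma~\ref{L.halves} gives the first inequality. The
second follows from~\eqref{d.PBW}, since a monomial of weight $\leq\ell$ has
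degree $\leq\ell$.
\end{proof}

Counting monomials as in \cite{Burde}, we get a bound independent of $c$.

\begin{corollary}\label{C.golden}
Let $\tau=(1+\sqrt5)/2$. Then $\mu(n)\leq\tau^{\,n+O(\sqrt n)}$.
\end{corollary}

\begin{proof}
Set aside one basis element of each of the weights $2,\dots,c$. The number
of monomials of weight $\leq\ell$ in these is at most the number of
partitions of integers $\leq\ell$, which is $e^{O(\sqrt n)}$. The number of
monomials of weight $\leq\ell$ in the other $n-c+1$ basis elements is at most
\[
\binom{n-c+1+\ell}{\ell}\ \leq\ \binom{n+1-\ell}{\ell}\ \leq\ \tau^{\,n+1},
\]
because $\sum_j\binom{N-j}{j}$ is a Fibonacci number not exceeding $\tau^N$.
Now apply~\eqref{d.PBW} and~\eqref{d.upper}.
\end{proof}

\section{An identity in characteristic $p$}\label{S.identity}

From now on,
\begin{equation}\label{d.setup}
k\text{ is a field of odd characteristic }p,\qquad h=(p-1)/2,\qquad
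q\geq p-1.
\end{equation}

Let $\fa$ be the vector space $\mathfrak{gl}_q(k[u]/(u^p))\oplus kw$. We
make $w$ central, and for $x,y\in\mathfrak{gl}_q(k)$ and $0\leq a,b<p$ we
define
\begin{equation}\label{d.bracket}
[xu^a,\,yu^b]\ =\ [x,y]\,u^{a+b}\ +\ a\,\delta_{a+b,\,p}\,\tr(xy)\,w.
\end{equation}
This is antisymmetric, since $a+b=p$ implies $a=-b$ in $k$. For the Jacobi
identity we need only look at the coefficient of $w$ in
$[[xu^a,yu^b],zu^{a'}]$. It is zero unless $a+b+a'=p$, and in that case it is
$-a'\tr([x,y]z)$. The trace is unchanged by cyclic permutation of $x,y,z$,
so the three coefficients sum to $-p\tr([x,y]z)=0$. Thus $\fa$ is a Lie
algebra. (The last term of~\eqref{d.bracket} is the familiar cocycle of an
affine Lie algebra, with the coefficient of $u^p$ taking the place of the
constant term; cf.\ \cite{KL}.)

Write $e^a_{ij}$ for $e_{ij}u^a$, where $e_{ij}$ is a matrix unit. For
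distinct indices $i,j,l$, and positive $a,b$ with $a+b<p$ in the first
formula and $a<p$ in the second, we have
\begin{equation}\label{d.rels}
[e^a_{ij},\,e^b_{jl}]\ =\ e^{a+b}_{il},\qquad\qquad
[e^a_{ij},\,e^{p-a}_{ji}]\ =\ a\,w.
\end{equation}
Two elements $e^a_{ij}$ and $e^b_{i'j'}$ with no index in common commute.
Let $\fu\subseteq\fa$ be the subalgebra spanned by $w$ and the $e^a_{ij}$
with $a\geq1$.

Given a list $\pi=(i_1,\dots,i_{p-1})$ of distinct indices, define elements
of $U(\fu)$ by
\begin{equation}\label{d.AB}
\begin{aligned}
A(\pi)\ &=\ e^1_{i_1i_2}\,e^1_{i_3i_4}\cdots e^1_{i_{p-2}i_{p-1}},\\
B(\pi)\ &=\ e^1_{i_2i_3}\,e^1_{i_4i_5}\cdots e^1_{i_{p-3}i_{p-2}}\,
e^2_{i_{p-1}i_1}.
\end{aligned}
\end{equation}
Each is a product of $h$ commuting factors. Our goal in this section is

\begin{proposition}\label{P.identity}
Let $L\subseteq\{1,\dots,q\}$ have $p-1$ elements. Then in $U(\fu)$,
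\begin{equation}\label{d.identity}
\sum_\pi\ \bigl(A(\pi)B(\pi)-B(\pi)A(\pi)\bigr)\ =\ 2w,
\end{equation}
where $\pi$ runs over the $(p-1)!$ orderings of $L$.
\end{proposition}

To prove this we shall place the products $AB$ and $BA$ in a larger family,
indexed by patterns of signs on the $p$ points of a circle. The two that
interest us will correspond to the two alternating patterns. The argument
was suggested by Ky Fan's lemma on alternating simplices \cite{Fan} and by
Connes's periodicity operator in cyclic homology \cite{Loday}. The sum over
orderings is the fundamental cycle of a chessboard complex, whose degree
$(p-1)!$ plays a similar part in \cite{VZ}. No result from these sources is
needed below.

Fix $L$. Let $S\subseteq\Z/p$ satisfy $2\leq|S|\leq p-1$, and let
$\lambda:S\to L$ be one-to-one. The points of $S$ cut the circle $\Z/p$ into
arcs. To the arc running from $x\in S$ to the next point $y\in S$ we attach
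the element
\[
e^a_{\lambda(x)\lambda(y)},\qquad\text{where $0<a<p$ and
$a\equiv y-x\pmod p$.}
\]
Given a nonconstant function $\ep:S\to\{\pm1\}$, let $X(S,\lambda,\ep)$ be
the product of these $|S|$ elements, taken in an order such that for each
$x\in S$,
\begin{equation}\label{d.order}
\begin{minipage}[c]{24pc}
the arc ending at $x$ stands to the left of the arc beginning at $x$ if
$\ep(x)=1$, and to its right if $\ep(x)=-1$.
\end{minipage}
\end{equation}
Such an order exists, since for nonconstant $\ep$ these requirements do not
form a directed cycle. Any two such orders are connected by interchanges of
neighboring factors not related by~\eqref{d.order}. Factors of that sort
have no index in common, and so commute. Hence $X(S,\lambda,\ep)$ is well
defined.

The number of one-to-one maps $S\to L$ divides $(p-1)!$, so we may average
over them in $k$. Let
\[
W(S,\ep)\ =\ \Bigl(\prod_{x\in S}\ep(x)\Bigr)\cdot
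\bigl(\text{the average over $\lambda$ of }X(S,\lambda,\ep)\bigr).
\]
For any function $f:\{\pm1\}^S\to k$ which vanishes at the two constant
patterns, let
\[
\Phi_S(f)\ =\ \sum_{\ep\ \text{nonconstant}}f(\ep)\,W(S,\ep)\ \in\ U(\fu).
\]
We write $s_x$ for the coordinate function $\ep\mapsto\ep(x)$, and $s_S$ for
$\prod_{x\in S}s_x$.

\begin{lemma}\label{L.Phi}
\textup{(i)} If $f$ depends only on the coordinates in a subset
$S'\subseteq S$ with $|S'|\geq2$, then $\Phi_S(f)=\Phi_{S'}(f)$. Hence we
may write simply $\Phi(f)$.

\textup{(ii)} $\Phi(f)$ is unchanged if each variable $s_x$ in $f$ is
replaced by $s_{x+1}$.

\textup{(iii)} $\Phi(s_x-s_y)=2\,(y-x)\,w$ for distinct $x,y\in\Z/p$.
\end{lemma}

\begin{proof}
For~(i) we may assume $S'=S-\{x\}$. A pattern whose restriction to $S'$ is
constant contributes nothing, since $f$ vanishes on it. So it suffices to
show that if $\ep'$ is a nonconstant pattern on $S'$, and $\ep_+,\ep_-$ are
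its extensions to $S$ with values $1,-1$ at $x$, then
\begin{equation}\label{d.marginal}
W(S,\ep_+)\ +\ W(S,\ep_-)\ =\ W(S',\ep').
\end{equation}
Fix $\lambda:S\to L$, with restriction $\lambda'$ to $S'$. Let $y_1$ and
$y_2$ be the elements attached to the arcs of $S$ ending and beginning at
$x$. As $|S|\geq3$, these involve three distinct indices, and their
exponents sum to less than $p$. So by~\eqref{d.rels}, the element attached
to the arc of $S'$ passing through $x$ is $y_1y_2-y_2y_1$. If we replace
that factor of $X(S',\lambda',\ep')$ by $y_1y_2$, respectively $y_2y_1$, we
get a product satisfying~\eqref{d.order} for $\ep_+$, respectively $\ep_-$.
Thus
\[
X(S,\lambda,\ep_+)-X(S,\lambda,\ep_-)\ =\ X(S',\lambda',\ep').
\]
Every $\lambda'$ has the same number of extensions $\lambda$, so averaging
and inserting the signs gives~\eqref{d.marginal}.

Statement~(ii) holds because translating $S$ preserves the lengths of its
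arcs, and we have averaged over all labelings.

For~(iii), take $S=\{x,y\}$. Let $y_1$ and $y_2$ be attached to the arcs
beginning at $x$ and at $y$. The pattern with values $(1,-1)$ at $(x,y)$
gives the product $y_2y_1$, and the opposite pattern gives $y_1y_2$. In each
case the product of the signs is $-1$, while $s_x-s_y$ takes the values $2$
and $-2$ respectively. So $\Phi(s_x-s_y)$ is the average of $2[y_1,y_2]$,
which is $2(y-x)w$ by~\eqref{d.rels}.
\end{proof}

Let $\Omega=\Z/p-\{0\}$, which we identify with $\{1,\dots,p-1\}$. For
$S\subseteq\Omega$, let $\sigma(S)$ be the sum of the members of $S$ as
integers. The next lemma is the cancellation that will remove all terms of
degree greater than $1$ from~\eqref{d.identity}.

\begin{lemma}\label{L.necklace}
Let $S$ be a proper subset of $\Z/p$ of odd cardinality. Then the sum of
$(-1)^{\sigma(S')}$, over the translates $S'$ of $S$ that lie in $\Omega$,
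is zero.
\end{lemma}

\begin{proof}
These translates are the sets $\{x-y\mid x\in S\}$ with $y\notin S$. They
are distinct, since $p$ is prime. Let $y$ and $y'$ be cyclically consecutive
points of the complement of $S$, with $g$ points of $S$ between them. On
passing from the translate for $y$ to the translate for $y'$, we subtract
$g+1$ from each of $|S|$ integers, and then add $p$ to $g$ of them. So
$\sigma$ changes by $gp-(g+1)|S|$, which is odd because $p$ and $|S|$ are.
Thus the signs alternate as $y$ goes around the circle. Their number,
$p-|S|$, is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.identity}]
Let $\alpha$ be the pattern $x\mapsto(-1)^x$ on $\Omega$. Let $F$ be the
function on $\{\pm1\}^\Omega$ with value $1$ at $\alpha$, value $-1$ at
$-\alpha$, and value $0$ elsewhere. We compute $\Phi(F)$ in two ways.

A labeling of $\Omega$ is an ordering $\pi$ of $L$. The arcs beginning at
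odd points give the factors of $A(\pi)$. Those beginning at even points give
the factors of $B(\pi)$, the arc from $p-1$ to $1$ having length~$2$.
By~\eqref{d.order}, the patterns $\alpha$ and $-\alpha$ yield $A(\pi)B(\pi)$
and $B(\pi)A(\pi)$ respectively. Each pattern has $h$ minus signs, and
$(p-1)!=-1$ in $k$. So if $\Sigma$ denotes the left-hand side
of~\eqref{d.identity},
\begin{equation}\label{d.first}
\Phi(F)\ =\ (-1)^{h-1}\,\Sigma.
\end{equation}

On the other hand, since $2^{p-1}=1$ in $k$,
\[
F\ =\ \prod_{x\in\Omega}\bigl(1+(-1)^xs_x\bigr)-
\prod_{x\in\Omega}\bigl(1-(-1)^xs_x\bigr)
\ =\ 2\sum_S\,(-1)^{\sigma(S)}s_S,
\]
where $S$ runs over the subsets of $\Omega$ of odd cardinality. For such
$S$, let $\bar s_S=|S|^{-1}\sum_{x\in S}s_x$. Then $s_S-\bar s_S$ vanishes
at the constant patterns, so $\Phi$ can be applied to it. (If $|S|=1$ it is
the zero function.) By Lemma~\ref{L.Phi}(ii), $\Phi(s_S-\bar s_S)$ depends
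only on the translation class of $S$. Grouping the sets $S$ by these classes
and using Lemma~\ref{L.necklace}, we get
$\sum_S(-1)^{\sigma(S)}\Phi(s_S-\bar s_S)=0$. Hence
\begin{equation}\label{d.linear}
\Phi(F)\ =\ 2\,\Phi\Bigl(\sum_S\,(-1)^{\sigma(S)}\,\bar s_S\Bigr).
\end{equation}

Let us find the coefficient of $s_x$ in the inner sum. We have
\[
\prod_{y\in\Omega-\{x\}}\bigl(1+(-1)^yt\bigr)\ =\
(1-t^2)^{h-1}\bigl(1-(-1)^xt\bigr).
\]
Reading off the coefficient of $t^{2j}$, we see that the sum of
$(-1)^{\sigma(S)}$ over the sets $S$ of cardinality $2j+1$ containing $x$ is
$(-1)^{x+j}\binom{h-1}{j}$. So the coefficient of $s_x$ is $(-1)^x$ times
the image in $k$ of the rational number
\[
\sum_{j=0}^{h-1}\frac{(-1)^j}{2j+1}\binom{h-1}{j}\ =\
\int_0^1(1-t^2)^{h-1}\,dt\ =\ \frac{2\cdot4\cdots(p-3)}{3\cdot5\cdots(p-2)}.
\]
All denominators here are prime to $p$. The $h-1$ factors in the last
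denominator are congruent to the negatives of those in the numerator, so
this image is $(-1)^{h-1}$. Finally, by Lemma~\ref{L.Phi}(iii),
\[
\Phi\Bigl(\sum_{x\in\Omega}(-1)^xs_x\Bigr)\ =\
\sum_{j=1}^h\Phi(s_{2j}-s_{2j-1})\ =\ -2h\,w\ =\ w.
\]
Thus~\eqref{d.linear} gives $\Phi(F)=(-1)^{h-1}\,2w$. Comparing
with~\eqref{d.first}, we get $\Sigma=2w$.
\end{proof}

\section{Nilpotent Lie algebras with no small faithful modules}\label{S.lower}

By Proposition~\ref{P.identity}, if $w$ acts nontrivially on a module, then
so does some $A(\pi)$. We now adjoin to $\fu$ enough constant matrices to
make each $A(\pi)$ generate the socle of a large module.

Fix an integer $m\geq2$, and take $q=m(p-1)$. Divide the indices into three
sets,
\[
\{1,\dots,q\}\ =\ L_1\sqcup L_2\sqcup L_3,\qquad
|L_2|=p-1,\qquad |L_1|=|L_3|=(m-1)h.
\]
Let $\n\subseteq\fa$ be the subalgebra spanned by $\fu$ and the elements
$e^0_{ij}$ such that $i\in L_s$, $j\in L_t$ and $s<t$. Fewer than $q^2/2$
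elements have been adjoined, so
\begin{equation}\label{d.dim}
\dim\n\ <\ (p-1)q^2+q^2/2+1\ \leq\ pq^2\ <\ m^2p^3.
\end{equation}
Give $e^a_{ij}$ degree $3a+t-s$, where $i\in L_s$ and $j\in L_t$, and give
$w$ degree $3p$. The bracket~\eqref{d.bracket} respects this grading, and
all degrees occurring in $\n$ lie between $1$ and $3p$. So $\n$ is nilpotent
of class at most $3p$.

\begin{lemma}\label{L.socle}
Let $V$ be a finite-dimensional $\n$-module, and let
$i_1,j_1,\dots,i_h,j_h$ be an ordering of $L_2$ such that
$e^1_{i_1j_1}\cdots e^1_{i_hj_h}$ acts nontrivially on $V$. Then
$\dim V\geq m^h$.
\end{lemma}

\begin{proof}
Divide $L_3$ into $h$ sets of size $m-1$, and adjoin $i_s$ to the $s$-th of
them, getting a set $R_s$. In the same way, use $L_1$ and the $j_s$ to get
sets $C_s$. Then $R_1,C_1,\dots,R_h,C_h$ are $2h$ disjoint sets of size $m$.
Let $P$ be the vector space having for a basis the $m^{2h}$ tuples
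\[
t\ =\ (a_1,b_1,\dots,a_h,b_h),\qquad a_s\in R_s,\quad b_s\in C_s,
\]
and let $t_0=(i_1,j_1,\dots,i_h,j_h)$. Let $\theta:P\to\End(V)$ be the
linear map taking $t$ to the action of $e^1_{a_1b_1}\cdots e^1_{a_hb_h}$. By
hypothesis, $\theta(t_0)\neq0$.

For $a\in R_s-\{i_s\}$, let $D_a$ be the linear operator on $P$ that changes
the entry $a_s$ of a tuple to $i_s$ if $a_s=a$, and annihilates the tuple
otherwise. For $b\in C_s-\{j_s\}$ define $D_b$ likewise, changing $b$ to
$j_s$. The elements $e^0_{i_sa}$ and $e^0_{bj_s}$ lie in $\n$. If $a'$
belongs to one of the sets $R_1,\dots,R_h$ and $b'$ to one of
$C_1,\dots,C_h$, then by disjointness and~\eqref{d.bracket},
\[
[e^0_{i_sa},\,e^1_{a'b'}]\ =\ \delta_{aa'}\,e^1_{i_sb'},\qquad\qquad
[e^0_{bj_s},\,e^1_{a'b'}]\ =\ -\delta_{bb'}\,e^1_{a'j_s}.
\]
Hence commutation with the actions of these two elements takes $\theta(t)$
to $\theta(D_at)$ and to $-\theta(D_bt)$ respectively. It follows that
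$\ker\theta$ is invariant under all the $D_a$ and $D_b$.

But every nonzero invariant subspace of $P$ contains $t_0$. For given a
nonzero element $v\in P$, choose a tuple $t$ occurring in $v$ which differs
from $t_0$ in as many places as possible. Apply to $v$ the operators indexed
by the entries of $t$ in those places. A tuple survives only if it agrees
with $t$ in all those places, and by maximality the only such tuple
occurring in $v$ is $t$. So the result is a nonzero multiple of $t_0$.

Since $t_0\notin\ker\theta$, we conclude that $\theta$ is one-to-one. Hence
$(\dim V)^2\geq m^{2h}$.
\end{proof}

We now have our main result.

\begin{theorem}\label{T.main}
Let $k$ be a field of odd characteristic $p$, and let $m\geq2$ be an
integer. Then the Lie algebra $\n$ is nilpotent of class at most $3p$, has
dimension less than $m^2p^3$, and satisfies
\begin{equation}\label{d.main}
\mu(\n)\ \geq\ m^{(p-1)/2}.
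\end{equation}
Indeed, this lower bound holds for the dimension of every $\n$-module on
which the central element $w$ acts nontrivially.
\end{theorem}

\begin{proof}
The class and dimension were estimated above. Suppose $w$ acts nontrivially
on a finite-dimensional module $V$. By Proposition~\ref{P.identity} with
$L=L_2$, there is an ordering $\pi$ of $L_2$ such that $A(\pi)$ acts
nontrivially on $V$. Apply Lemma~\ref{L.socle}.
\end{proof}

We can let either $p$ or $m$ grow.

\begin{corollary}\label{C.growth}
\textup{(i)} For all sufficiently large $n$ there is a nilpotent Lie algebra
$\g$ of dimension $n$, over a finite prime field, with
$\mu(\g)\geq2^{\,n^{1/3}/4}$. Thus~\eqref{d.intro} holds, and there is no
constant $C$ such that $\mu(n)\leq\exp((\log n)^C)$ for all large $n$.

\textup{(ii)} If $k$ has odd characteristic $p$, then for all $n\geq4p^3$,
\[
\mu_k(n)\ \geq\ \bigl\lfloor(n/p^3)^{1/2}\bigr\rfloor^{(p-1)/2}.
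\]
In particular, a polynomial bound for $\mu_k(n)$ would have to have degree
at least $(p-1)/4$.
\end{corollary}

\begin{proof}
Adding an abelian direct summand to $\n$ cannot decrease $\mu$, so we may
raise its dimension to any larger value. Now~(ii) is Theorem~\ref{T.main}
with $m=\lfloor(n/p^3)^{1/2}\rfloor$.

For~(i), take $m=2$, and let $p$ be the largest prime with $4p^3\leq n$. By
the prime number theorem, $(p-1)/2$ is asymptotic to $(n/4)^{1/3}/2$, which
exceeds $0.31\,n^{1/3}$. The upper bound in~\eqref{d.intro} follows from
Corollary~\ref{C.golden}, since $\tau<1.62$.
\end{proof}

\section{Examples, remarks, and questions}\label{S.misc}

\subsection{The identity for $p=3$ and $p=5$}
For $p=3$, each of the two terms of~\eqref{d.identity} has the form
$[e^1_{ij},e^2_{ji}]=w$.

For $p=5$ one can check the identity without sign patterns. Write $\sim$
between expressions having the same average over all choices of distinct
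indices from $L$. Expanding by the Leibniz rule and renaming indices, we get
\begin{align*}
[\,e^1_{12}e^1_{34},\ e^1_{23}e^2_{41}\,]\
&\sim\ e^1_{ij}\,[e^1_{jl},e^3_{li}]\ +\
e^2_{li}e^2_{jl}e^1_{ij}\ -\ e^1_{ij}e^2_{jl}e^2_{li}\\
&=\ e^1_{ij}e^4_{ji}\ -\ e^4_{ji}e^1_{ij}\ +\ e^2_{jl}e^3_{lj}\ -\
e^3_{il}e^2_{li}\\
&\sim\ [e^1_{ij},e^4_{ji}]\ +\ [e^2_{ij},e^3_{ji}]\ =\ 3w.
\end{align*}
The sum over the $24$ orderings is therefore $72w=2w$.

\subsection{A family on which the exponent $\lfloor c/2\rfloor$ is attained}
If we adjoin diagonal matrices to $\fu$, rather than triangular ones, the
arguments of \S\ref{S.upper} and \S\ref{S.identity} give bounds of the same
order. Let $\fs\subseteq\fa$ be the solvable subalgebra spanned by $\fu$ and
the $e^0_{ii}$. The ideal $\fu$ has class at most $p$. Its center is $kw$,
since by~\eqref{d.bracket}, an element with a nonzero term $xu^a$ has
nonzero bracket with some $yu^{p-a}$.

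\begin{proposition}\label{P.sharp}
Let $n=\dim\fs=(p-1)q^2+q+1$. Then
\[
\binom{q}{p-1}\ \leq\ \mu(\fs)\ \leq\ 2\binom{n+h}{h}+2n.
\]
So for fixed $p$, the ratio $\mu(\fs)/n^{(p-1)/2}$ stays between two
positive constants as $q\to\infty$.
\end{proposition}

\begin{proof}
Let $V$ be a faithful $\fs$-module. Extending scalars, we may decompose $V$
into generalized weight spaces for the commuting elements $e^0_{ii}$. Choose
$v$ in one of these, of weight $\nu\in\bar k^q$, with $wv\neq0$. For each
set $L$ of $p-1$ indices, Proposition~\ref{P.identity} gives an ordering
$\pi$ of $L$ such that $A(\pi)v$ or $B(\pi)v$ is nonzero. The weight of that
vector differs from $\nu$ by $\pm1$ in the coordinates indexed by $L$, and
agrees with $\nu$ in the others. So different sets $L$ give different
weights, which proves the lower bound.

For the upper bound, let $I$ be the augmentation ideal of $U(\fu)$. Make
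$U(\fu)/I^{p+1}$ an $\fs$-module, with $\fu$ acting by left multiplication
and the $e^0_{ii}$ by derivations. Let $M$ be a subfactor of least dimension
on which $w$ acts nontrivially. The $e^0_{ii}$ act diagonalizably, so $M/IM$
and the socle of $M$ over $\fu$ are direct sums of one-dimensional
$\fs$-modules. If $M/IM$ had dimension $>1$, then $M$ would be a sum of two
proper submodules, both annihilated by $w$. If the socle had dimension $>1$,
then $M$ would embed in a product of two proper homomorphic images, both
annihilated by $w$. So each has dimension $1$. The proof of
Lemma~\ref{L.halves}, with $c=p$, now gives $\dim M\leq2\binom{n+h}{h}$.

Add to $M$ the adjoint module, and the module $k^q$ on which the $e^0_{ii}$
act as matrix units and $\fu$ acts as zero. An element annihilating the last
two summands is central in $\fu$, hence lies in $kw$. So the sum is
faithful.
\end{proof}

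\subsection{Where the characteristic is used}
The algebra $\n$ is positively graded. In characteristic $0$, a positively
graded Lie algebra of dimension $n$ has $\mu\leq n+1$: one adjoins the
derivation that multiplies each homogeneous element by its degree, and takes
the adjoint module (see \cite{BM}). In $\n$ that derivation multiplies $w$
by $3p=0$. The same equation $p=0$ is what makes~\eqref{d.bracket} a Lie
bracket. So our examples do not lift as they stand to characteristic $0$,
and we prove no lower bound there. What they show is that any
quasi-polynomial estimate in characteristic $0$ would have to use the
characteristic in an essential way, unlike the estimates of
\cite{Birkhoff}, \cite{Burde} and \S\ref{S.upper}.

\subsection{Some questions}
By~\eqref{d.intro}, the ratio $(\log\log\mu(n))/\log n$ is eventually
between $1/3-o(1)$ and $1$.

\begin{question}
Does this ratio have a limit, and if so, is it $1/3$?
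\end{question}

For a fixed prime $p$, the algebras of Theorem~\ref{T.main} have bounded
class. So by Theorem~\ref{T.upper} they have faithful modules of polynomial
dimension, and the degree of that polynomial is of the order of $p$.

\begin{question}
If $k$ has characteristic $p>0$, is $\mu_k(n)\leq n^{O(p)}$? By
Corollary~\ref{C.growth}\textup{(ii)}, such a bound would be best possible.
\end{question}

\begin{question}
If $k$ has characteristic $0$, is there a constant $\epsilon>0$ such that
$\mu_k(n)\geq\exp(n^\epsilon)$ for all large $n$?
\end{question}

\end{document}
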